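# The growth rate of $t$-stack-sortable permutations is asymptotic to $t^2/e$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_t(n)$ be the number of permutations of length $n$ sorted by $t$ passes of West's stack-sorting map, and let $\mu_t=\lim_n W_t(n)^{1/n}$. The best previous bounds for general $t$ were $(\sqrt t+1)^2\le\mu_t\le(t+1)^2$. We prove that
$$\mu_t=\frac{t^2}{e}-\frac{t\log t}{2e}+O(t).$$

## 1. Introduction

West's stack-sorting map $s$ [11] acts on finite sequences of distinct integers. It fixes the empty sequence, and $s(LmR)=s(L)s(R)m$ when $m$ is the largest entry. Equivalently, the entries are pushed in turn onto a stack, all smaller entries are popped to the output before each push, and the stack is emptied at the end.

A sequence $u$ is *$t$-stack-sortable* if $s^t(u)$ is increasing. Let $W_t(n)$ count the $t$-stack-sortable permutations of $[n]=\{1,\dots,n\}$. Direct sums give $W_t(m+n)\ge W_t(m)W_t(n)$, so
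$$\mu_t:=\lim_{n\to\infty}W_t(n)^{1/n}=\sup_n W_t(n)^{1/n}.$$

### Previous results

Knuth [9] and Zeilberger [12] found $W_1(n)$ and $W_2(n)$, which give $\mu_1=4$ and $\mu_2=27/4$. Defant [4] proved $\mu_3<12.53296$ and $\mu_4<21.97225$. For general $t$, the best bounds I know of are
$$(\sqrt t+1)^2\le\mu_t\le(t+1)^2 .$$
The lower bound is due to Defant [6]. For the upper bound see [1, Theorem 3.4]. Thus even the order of magnitude of $\mu_t$ was open.

Bóna [1, 2] conjectured that $W_t(n)\le\binom{(t+1)n}{n}$, which would make $\mu_t$ linear in $t$. Defant, Elvey Price and Guttmann [8] disproved the case $t=3$ by a computation showing $\mu_3\ge9.4854$.

Recently Zhang [13] gave a tableau formula and a polynomial-time algorithm for counting the $t$-stack-sortable permutations that end in their least entry.

### New results

Put $b_t=((t-1)!)^{1/t}$. This is the geometric mean of $1,1,2,\dots,t-1$, so it is nondecreasing and $1\le b_t\le t$. By Stirling's formula,
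$$b_t=\frac te-\frac1{2e}\log\frac{t}{2\pi}+o(1).\tag{1}$$

**Theorem 1.** There is an absolute constant $C$ such that, for every $t\ge1$,
$$t\,b_t\ \le\ \mu_t\ \le\ t\,b_t+Ct .$$
In particular, $\displaystyle\mu_t=\frac{t^2}{e}-\frac{t\log t}{2e}+O(t)$.

**Corollary 2.**

(a) If $t\to\infty$ and $n/t^2\to\infty$, then $W_t(n)^{1/n}\sim t^2/e$.

(b) For every $t\ge8$, Bóna's inequality fails for all sufficiently large $n$.

We do not optimize $C$, and we claim no improved upper bound for small $t$.

### Method and credit

Defant's method of valid hook configurations [3, 5] describes preimages under one pass of $s$ by noncrossing hooks with distinct northeast endpoints. The hooks cut the permutation into regions that are counted independently.

We follow one low entry through $t$ passes, in a way that can also be pictured with nested hooks that pass over it. This leads to a label for each entry, namely the pass in which it overtakes the low entry. These labels appear in Defant [7], and they are the columns of Zhang's tableaux [13]. The count in our lower bound is the rectangular case of Zhang's formula, although its consequence for $\mu_t$ does not seem to have been noticed.

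The main work is the upper bound, since a general permutation has no single low entry to which all labels can refer. There are three new ingredients:

1. Moving the reference point any distance to the right changes at most $t$ labels (Lemma 4).
2. The words of labels have growth rate at most $b_t+O(1)$ (Proposition 6).
3. An encoding with a moving reference point loses only a factor $1+O(1/t)$ per entry (Sections 5 and 6).

The proofs are self-contained apart from standard facts such as the hook length formula.

## 2. Labels

For a sequence $u$, let $u_{>q}$ be its subsequence of entries greater than $q$. The definition of $s$ gives two standard facts.

- **(S1)** If $x>y$, then $x$ precedes $y$ in $s(u)$ if and only if $u$ contains $x,c,y$ in this order for some $c>x$.
- **(S2)** $s(u_{>q})=s(u)_{>q}$.

Write $u=B_1m_1\cdots B_rm_r$, where $m_1>\dots>m_r$ are the right-to-left maxima, and define
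$$\partial u=s(B_1)\cdots s(B_r).$$
Just after the last entry of $u$ is pushed, the output is $\partial u$ and the stack holds $m_1,\dots,m_r$.

The *label* $\ell_u(x)$ of an entry $x$ is the unique $j\ge1$ such that $x$ is a right-to-left maximum of $\partial^{j-1}u$. The *height* of $u$ is its largest label, or $0$ if $u$ is empty. The *label word* of $u$ lists the labels from left to right. For example, $u=5271634$ has $\partial u=2513$, $\partial^2u=21$ and label word $2313121$.

To see the hooks, note that
$$s(u0)=s(B_1)\cdots s(B_r)\,0\,m_r\cdots m_1.$$
Each entry with label $2$ equals $\max B_i$ for some $i$. It is a descent top of $s(u0)$, and its hook passes over $0$ and ends at $m_i$. In the same way, pass $j$ hooks the entries with label $j+1$ to distinct entries with label $j$.

In the next two lemmas, $uw$ is a sequence of distinct positive integers.

**Lemma 3.**

(a) Every entry of $u_{>q}$ has the same label in $u_{>q}$ as in $u$.

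(b) $\ell_u(x)\le\ell_{uw}(x)$ for every entry $x$ of $u$.

(c) For each $j\ge0$ we have $s^j(u0w)=(\partial^ju)\,0\,w_j$ for some sequence $w_j$. Each entry of $u$ that lies in $w_j$ exceeds all earlier entries of $w_j$.

(d) The entries with a given label form a decreasing subsequence of $u$.

*Proof.* (a) The sequence $\partial u$ is $s(u)$ with the right-to-left maxima of $u$ deleted. The right-to-left maxima of $u_{>q}$ are those of $u$ that exceed $q$. Hence (S2) gives $\partial(u_{>q})=(\partial u)_{>q}$.

(b) By the stack description, $\partial u$ is a prefix of $\partial(uw)$. Iterating, $\partial^ju$ is a prefix of $\partial^j(uw)$.

(c) The entry $0$ is pushed without causing any pop, and it is the next entry output. This gives the stated form by induction.

Suppose that $0,x,y$ occur in this order in $s^j(u0w)$, with $x>y$ and $y$ an entry of $u$. Take $j$ minimal, so $j\ge1$. By (S1), $s^{j-1}(u0w)$ contains $x,c,y$ in this order with $c>x$. By minimality, $c$ lies to the left of $0$ there. Then (S1) says that $x$ precedes $0$ in $s^j(u0w)$, a contradiction.

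(d) By (c) and (S2), $\partial^{j-1}u$ is a prefix of $s^{j-1}(u)$. So the entries with label $j$ are in decreasing order in $s^{j-1}(u)$. By (S1) they are in decreasing order in $u$. ∎

By (c), if $u0w$ is $t$-stack-sortable then $u$ has height at most $t$. Conversely, if $u$ has height at most $t$, then (c) shows that $u0$ is $t$-stack-sortable.

**Lemma 4 (stability).** Fix $j$. Among the entries of $u$ that have label $j$ in $uw$, all except possibly the smallest have label $j$ in $u$. In particular, if $uw$ has height at most $t$, then $\ell_u$ and $\ell_{uw}$ differ on at most $t$ entries of $u$.

*Proof.* Let $x>y$ be entries of $u$ with label $j$ in $uw$. They are right-to-left maxima of $\partial^{j-1}(uw)$, which is a prefix of $s^{j-1}(uw)$. So $x$ precedes $y$ in $s^{j-1}(uw)$, and by (S2) also in $s^{j-1}(u0w)$.

By Lemma 3(c), $x$ cannot lie to the right of $0$ in the latter sequence. Thus $x$ belongs to $\partial^{j-1}u$, so $\ell_u(x)\ge j$. Lemma 3(b) gives equality. ∎

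## 3. The lower bound

Fill an array with $k$ rows and $t$ columns with the numbers $1,\dots,kt$, so that rows and columns decrease. Write each row in any order that ends with its largest entry. Concatenate the rows from top to bottom to obtain $u$. Different choices give different sequences $u$.

We claim that, for $0\le j<t$, the sequence $\partial^ju$ consists of $k$ segments, where segment $i$ contains the entries of row $i$ in columns $j+1,\dots,t$ and ends with its maximum. This is true for $j=0$. If it is true for $j$, then the right-to-left maxima of $\partial^ju$ are exactly the ends of the segments, because column $j+1$ decreases. So $\partial$ deletes these ends and applies $s$ to the rest of each segment. This proves the claim, and also shows that $\partial^tu$ is empty.

Hence $u0$ is $t$-stack-sortable. Counting the arrays by the hook length formula,
$$W_t(kt+1)\ \ge\ ((t-1)!)^k\,\frac{(kt)!}{(k!)^t}\prod_{i=0}^{t-1}\binom{k+i}{i}^{-1}.$$
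The multinomial coefficient here is the largest of at most $\binom{kt+t}{t}\le(e(k+1))^t$ terms with sum $t^{kt}$. Also $\binom{k+i}{i}\le\binom{k+t}{t}\le(e(1+k/t))^t$. Therefore
$$W_t(kt+1)^{1/(kt)}\ \ge\ t\,b_t\,\bigl(e(k+1)\bigr)^{-1/k}\bigl(e(1+k/t)\bigr)^{-t/k}.\tag{2}$$
Letting $k\to\infty$ gives $\mu_t\ge tb_t$.

## 4. Counting label words

### Blocks

A *word* is a finite string of positive integers, with repetitions allowed. A *$0$-block* is a single letter. For $j\ge1$, a *$j$-block* is a concatenation of one or more $(j-1)$-blocks, of which the last contains the letter $j$ exactly once and the others do not contain it. A $j$-block is *closed* if it has no letter greater than $j$.

The following properties follow by induction on $j\ge1$.

- A concatenation of $j$-blocks factors uniquely into $j$-blocks.
- A $j$-block contains each of $1,\dots,j$, and it ends in $1$.
- A $j$-block remains a $j$-block when a letter greater than $j$ is deleted or prepended.

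A word is *$j$-admissible* if it has the form $X_jX_{j-1}\cdots X_1$, where each $X_i$ is a possibly empty concatenation of closed $i$-blocks.

The next lemma records the nesting of the hooks. It is a word version of the structure in [13, §§3–4].

**Lemma 5.** The label word of a sequence $u$ of height at most $t$ is $t$-admissible.

*Proof.* All labels are taken in $u$. We show by induction on $j=0,\dots,t$ that there is a factorization $u=A_1\cdots A_kR$ with these properties:

1. The labels of each $A_i$ form a $j$-block.
2. The labels of $R$ form a $(j-1)$-admissible word, and $R$ is empty if $j\le1$.
3. $\partial^ju=A_1^*\cdots A_k^*$, where $A_i^*$ is an arrangement of the entries of $A_i$ with labels greater than $j$, and $A_i^*$ is empty or ends with its maximum.

For $j=0$, take the $A_i$ to be single entries.

Suppose the factorization is given for $j$. The entries with label $j+1$ are the right-to-left maxima of $\partial^ju$. By property 3, they are the last entries of certain segments $A^*_{i_1},\dots,A^*_{i_r}$ with $i_1<\dots<i_r$. Put $i_0=0$.

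For $i>i_r$ the segment $A_i^*$ is empty, so the labels of $A_i$ form a closed $j$-block. Absorb these $A_i$ into $R$. There are none when $j=0$.

For $1\le a\le r$, merge $A_{i_{a-1}+1},\dots,A_{i_a}$ into one factor. Its labels form a $(j+1)$-block. The corresponding product of starred segments is the factor $B_am_a$ in the definition of $\partial(\partial^ju)$. Since $s(B_a)$ is empty or ends with its maximum, property 3 persists.

At $j=t$ all the blocks are closed, which proves the lemma. ∎

### The growth rate of admissible words

**Proposition 6.** There is an absolute constant $Z>0$ such that, with $z_j=b_j+Z$, there are at most $2^jz_j^m$ words of length $m$ that are $j$-admissible.

*Proof.* In a $j$-block, replace every letter greater than $j$ by a star. Let $P_j(x,y)$ count the resulting strings, with $y$ marking stars and $x$ marking the other letters. Turning one star into the letter $j$ corresponds to the operator $x\,\partial/\partial y$. Hence
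$$P_0=y,\qquad P_j=\frac{x}{1-P_{j-1}}\,\frac{\partial P_{j-1}}{\partial y}.$$
By induction, $P_j(x,y)=F_j((1-y)/x)$ for $j\ge1$, where
$$F_1(z)=\frac1z,\qquad F_{j+1}(z)=-\frac{d}{dz}\log\frac1{1-F_j(z)}.\tag{3}$$

The series $F_j(z)=P_j(1/z,0)=\sum_{m\ge1}c_{j,m}z^{-m}$ counts closed $j$-blocks by length. It is rational, so it converges for large $z$ and tends to $0$ as $z\to\infty$. Below, all series with nonnegative terms are evaluated in $[0,\infty]$.

It suffices to find $Z$ with $F_j(z_j)\le1/2$ for all $j$. Indeed, $z_i\le z_j$ for $i\le j$, so the sum of $z_j^{-\text{length}}$ over $j$-admissible words is then at most $\prod_{i\le j}(1-F_i(z_j))^{-1}\le2^j$.

For $\xi\ge0$ put
$$f_j(\xi)=\sum_{m\ge1}c_{j,m}\frac{\xi^{m-1}}{(m-1)!},\qquad g_j=\sum_{k\ge1}\frac{f_j^{*k}}{k},$$
where $*$ is convolution on $[0,\infty)$. Termwise integration shows that the Laplace transforms of $f_j$ and $g_j$ are $F_j$ and $\sum_kF_j^k/k$. Comparing coefficients in (3) gives
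$$f_1=1,\qquad f_{j+1}(\xi)=\xi\,g_j(\xi).$$

*Step 1: $f_j(\xi)\le e^{24}\xi^{j-1}$ for $0\le\xi\le3$.*

Let $\gamma_1=0$ and $\gamma_{j+1}=\gamma_j+2(3/4)^{j-1}$, so that $\gamma_j<8$. We prove $f_j(\xi)\le e^{\gamma_j\xi}\xi^{j-1}$ on $[0,3]$ by induction. The case $j=1$ is clear.

If $k\ge2$ and nonnegative numbers $\xi_1,\dots,\xi_k$ have sum $\xi\le3$, then $\prod\xi_i\le(\xi/k)^k\le3\xi/4$. The induction hypothesis therefore gives
$$f_j^{*k}(\xi)\le e^{\gamma_j\xi}\Bigl(\frac{3\xi}4\Bigr)^{j-1}\frac{\xi^{k-1}}{(k-1)!}.$$
On $[0,3]$ we have $\sum_{k\ge2}\xi^{k-1}/k!\le\xi(e^3-4)/9\le2\xi$. Thus
$$f_{j+1}(\xi)\le e^{\gamma_j\xi}\xi^j\bigl(1+2\xi(3/4)^{j-1}\bigr)\le e^{\gamma_{j+1}\xi}\xi^j .$$

*Step 2: choice of constants.*

Since $\log3<3/e$, we can fix $\sigma\in(1/3,1/e)$ with $\theta:=3e^{-3\sigma}<1$. The function $\xi e^{-\sigma\xi}$ decreases on $[3,\infty)$, so it is at most $\theta$ there.

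By (1), there is $j_0$ with $b_{j+1}-b_j\ge\sigma$ for all $j\ge j_0$. Fix $\eta\in(0,1/2)$ with $\theta\log\frac1{1-\eta}<\eta$. Choose $Z$ so large that $F_j(Z)\le\eta$ for all $j\le j_0$, and
$$\frac{e^{24}}{1+Z}+\theta\log\frac1{1-\eta}\le\eta .$$

*Step 3: $F_j(z_j)\le\eta$ for all $j$.*

This holds for $j\le j_0$. Assume it for some $j\ge j_0$, and split the Laplace integral at $\xi=3$:
$$\begin{aligned}
F_{j+1}(z_{j+1})&\le e^{24}\int_0^\infty\xi^je^{-z_{j+1}\xi}\,d\xi+\int_3^\infty\xi e^{-\sigma\xi}\,e^{-z_j\xi}g_j(\xi)\,d\xi\\
&\le e^{24}\Bigl(\frac{b_{j+1}}{z_{j+1}}\Bigr)^{j+1}+\theta\log\frac1{1-\eta}.
\end{aligned}$$
Since $b_{j+1}\le j+1$, we have $(z_{j+1}/b_{j+1})^{j+1}\ge1+Z$. So the right side is at most $\eta$. ∎

### Suffixes

From now on $t$ is sufficiently large, and all implied constants are absolute. Write $z=z_t$. By (1), $t/3\le z\le t$.

Let $\mathcal S$ be the set of suffixes of $t$-admissible words.

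**Lemma 7.** Let $m\le t^3$ and $0\le r\le t/2$ be integers. The number of words of length $m$ in $\mathcal S$ that omit at least $r$ letters of $[t]$ is at most
$$t^{O(t)}\,z^m\,e^{-rm/(3t)}.$$

*Proof.* We first show that a nonempty suffix $S$ of a $j$-block can be made into a $j$-block by prepending at most $j-1$ letters from $[j]$. For $j=1$, $S$ is already a $1$-block.

For $j>1$, $S$ consists of a nonempty suffix of a $(j-1)$-block followed by whole $(j-1)$-blocks. Complete the first piece by induction. If $S$ contains $j$, the result is a $j$-block. Otherwise $S$ lay within the last $(j-1)$-block, and we also prepend $j$.

By Proposition 6, it follows that for $j\le t$,
$$\#\{\text{suffixes of length }m\text{ of }j\text{-admissible words}\}\le\sum_{i<j}2^jz_j^{m+i}\le t^{O(t)}z_j^m.\tag{4}$$
This settles the case $r=0$.

Now let $r\ge1$, and let $S\in\mathcal S$ be nonempty and omit at least $r$ letters. Let $j+1$ be its least omitted letter, so $1\le j\le t-r$. Write $S=S'X$, where $S'$ is a nonempty suffix of a closed $i$-block $A$ in the admissible factorization, and $X$ consists of the later blocks. Since $X$ omits $j+1$, it is $j$-admissible.

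If $i\le j$, then $S$ is a suffix of the $j$-admissible word $AX$.

If $i>j$, then $A$ ends with a $j$-block $A'$ that contains $j+1$, so $S'$ is a suffix of $A'$. For $j<k\le i$, the word $A'$ lies inside a $k$-block, so it contains $k$ at most once. Deleting these letters makes $A'$ a closed $j$-block.

In both cases, deleting at most $t$ letters from $S$ leaves a suffix of a $j$-admissible word. There are $t^{O(t)}$ ways to reinsert them. By (4), the number of words $S$ is at most $t^{O(t)}z_{t-r}^m$. Finally, $b_{k+1}-b_k\ge1/3$ for all $k\ge t/2$, so $z_{t-r}\le z-r/3\le ze^{-r/(3t)}$. ∎

## 5. Encoding a $t$-stack-sortable permutation

We extend the classical encoding of a union of decreasing sequences by two words, one read by position and one by value (see [2]). Set
$$L=\lceil\log t\rceil,\qquad M=tL,\qquad D=tL^3,\qquad\Lambda=tD\le t^3 .$$

Let $\pi=\pi_1\cdots\pi_n$ be $t$-stack-sortable, and put
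$$U(p,q)=(\pi_1\cdots\pi_p)_{>q}.$$
For an entry $x=\pi_i$, let $Q_x=U(i-1,x)$. This is the sequence of larger entries to the left of $x$.

By (S2), $\pi_{>x-1}$ is $t$-stack-sortable. It begins with $Q_x\,x$, and $x$ is its least entry. Hence $Q_x$ has height at most $t$. So does $Q_x\,x$, because $\partial(Q_x\,x)=\partial Q_x$.

### The path

Define a lattice path from $(0,0)$ to $(n,n)$ as follows. From $(p,q)$, step to $(p,q+1)$ if $q+1\in\{\pi_1,\dots,\pi_p\}$, and otherwise step to $(p+1,q)$. At every point of the path,
$$[q]\subseteq\{\pi_1,\dots,\pi_p\}.\tag{5}$$

Moreover, $U(p,q)$ has height at most $t$ at every point of the path. To see this for $p\ge1$, consider the step $(p-1,q_0)\to(p,q_0)$, where $q_0\le q$. The entry $x=q_0+1$ has position at least $p$, so $U(p,q_0)$ is a prefix of $Q_x\,x$. Now apply Lemma 3(a),(b).

### Epochs

For a subpath from $(p,q)$ to $(p',q')$, name four kinds of entries.

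| | position $\le p$ | position in $(p,p']$ |
|---|---|---|
| value $>q'$ | *resident* | *arrival* |
| value in $(q,q']$ | *departure* | *visitor* |

By (5), every position in $(p,p']$ holds an arrival or a visitor, and every value in $(q,q']$ is a departure or a visitor.

The sequence $U(p,q)$ consists of the residents and departures. We call labels in it *old*. The sequence $U(p',q')$ consists of the residents followed by the arrivals. We call labels in it *new*.

Extending a subpath by one step adds at most one visitor. Starting from $(0,0)$, cut the path into consecutive subpaths called *epochs*. End each epoch as soon as it has $\Lambda$ steps or $M$ visitors, and call such an epoch *complete*. Only the last epoch can be incomplete.

The *code* of an epoch is the following quadruple $(P,\alpha,\delta,\rho)$.

- $P$ is a board with $X=p'-p$ columns and $Y=q'-q$ rows, with rows numbered upward. The cell $(i-p,\pi_i-q)$ is marked for each visitor $\pi_i$.
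- $\alpha$ lists the new labels of the arrivals from left to right. By Lemma 5, $\alpha\in\mathcal S$.
- $\delta$ lists the old labels of the departures in increasing order of value.
- $\rho:[t]\to[t]$ sends $j$ to the old label of the smallest resident with new label $j$. If there is no such resident, $\rho(j)=j$.

**Lemma 8.** The sequence of codes determines $\pi$.

*Proof.* The board dimensions determine the endpoints of all epochs. We decode backward from $U(n,n)$, which is empty. Suppose we know the set of values in $U(p',q')$ and the label of each. We recover $\pi_{p+1},\dots,\pi_{p'}$, and then the values and labels of $U(p,q)$.

Read $\alpha$ from right to left. By Lemma 3(d), each letter $j$ corresponds to the smallest value with new label $j$ that has not yet been used. This recovers the arrivals in order. The board gives the positions and values of the visitors, and the arrivals fill the other positions in $(p,p']$.

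The unused values of $U(p',q')$ are the residents. They form the prefix $U(p,q')$ of $U(p',q')$. By Lemma 3(a), their old labels equal their labels in $U(p,q')$. By Lemma 4, these are determined by their new labels and $\rho$.

Finally, the departures are the values in $(q,q']$ that are not visitors, and $\delta$ gives their old labels. ∎

Give a code with an $X\times Y$ board the *weight*
$$z^{-X}\,t^{-Y}\,e^{-(X+Y)/t}.$$
In the following statement we range over all $n$ and all $\pi$, and count each distinct code once.

**Proposition 9.** For large $t$, the codes of complete epochs have total weight at most $1/2$.

*Proof of Theorem 1, assuming Proposition 9.* The weights of the codes of $\pi$ have product $(tze^{2/t})^{-n}$. For fixed $t$ there are finitely many codes. Let $K_t$ be their total weight. Lemma 8 gives
$$W_t(n)\,(tze^{2/t})^{-n}\le K_t\sum_{k\ge0}2^{-k}=2K_t .$$
Hence $\mu_t\le t(b_t+Z)e^{2/t}=tb_t+O(t)$ for large $t$. Since $\mu_t$ is nondecreasing in $t$, enlarging $C$ covers the remaining values of $t$. The lower bound was proved in Section 3, and (1) gives the asymptotic formula. ∎

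## 6. Proof of Proposition 9

Fix an $X\times Y$ board with $m$ marks. Then $|\alpha|=X-m$ and $|\delta|=Y-m$. By Lemma 7, there are at most $t^{O(t)}z^{X-m}$ choices of $\alpha$. There are at most $t^{Y-m}$ choices of $\delta$ and $t^t$ choices of $\rho$. So the codes with this board have total weight at most
$$t^{O(t)}\,(zt)^{-m}\,e^{-(X+Y)/t}.\tag{6}$$
The number of possible boards is at most
$$(\Lambda+1)^2(\Lambda^2+1)^M=e^{O(tL^2)}.\tag{7}$$

Call an epoch *deficient* if there are a visitor $v$ and positive integers $d,r$, with $r\le t/2$ and $dr\ge\Lambda$, such that one of the following holds.

- **(A)** $Q_v$ contains at least $d$ arrivals, and the labels in $Q_v$ of the last $d$ of them omit at least $r$ letters of $[t]$.
- **(B)** $Q_v$ contains at least $d$ departures, and the labels in $Q_v$ of the smallest $d$ of them omit at least $r$ letters of $[t]$.

Every complete epoch has $\Lambda$ steps, or is deficient, or is non-deficient with $M$ visitors. We show that the codes arising in each case have total weight $o(1)$ as $t\to\infty$.

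### Case 1: epochs with $\Lambda$ steps

Here $(X+Y)/t=D=tL^3$. By (6) and (7), the total weight is at most $e^{-D+O(tL^2)}=o(1)$.

### Case 2: deficient epochs

Call two words over $[t]$ of equal length *close* if they differ in at most $t$ places. A word of length at most $\Lambda$ is close to at most $(\Lambda t+1)^t=t^{O(t)}$ words. Let $v=\pi_i$ be the visitor in the definition of deficiency.

Suppose (A) holds. Write $\alpha=\alpha_1\alpha_2\alpha_3$, where $\alpha_2$ corresponds to the $d$ specified arrivals. These arrivals form a suffix of
$$U(i-1,q')=(Q_v)_{>q'},$$
and this sequence is a prefix of $U(p',q')$. By Lemmas 3(a), 4 and 5, $\alpha_2$ is close to a word of $\mathcal S$ that omits at least $r$ letters.

Cutting $U(p',q')$ just before the $d$ arrivals shows in the same way that $\alpha_1$ is close to a word of $\mathcal S$. Also $\alpha_3\in\mathcal S$. There are $t^{O(1)}$ choices for $r$ and the three lengths. So, for a given board, Lemma 7 bounds the number of choices of $\alpha$ by
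$$t^{O(t)}z^{|\alpha|}e^{-\Lambda/(3t)}=t^{O(t)}z^{|\alpha|}e^{-D/3}.$$

Suppose (B) holds. The departures in $Q_v$ are those greater than $v$. They lie in $U(p,v)=U(p,q)_{>v}$, which is a prefix of $Q_v$. By Lemmas 3(a) and 4, $\delta$ has a factor of length $d$ that is close to a word omitting $r$ letters. There are at most $2^t$ choices for the omitted letters, and $(1-r/t)^d\le e^{-D}$. So the number of choices of $\delta$ is at most $t^{O(t)}t^{|\delta|}e^{-D}$.

In either case, (6) improves by a factor $e^{-D/3}$. By (7), the total weight is at most $e^{-D/3+O(tL^2)}=o(1)$.

### Case 3: non-deficient epochs with $M$ visitors

We show that the visitors are confined to a small part of the board.

*Claim 1. Every visitor lies in the first $4D$ columns or the top $4D$ rows.*

Suppose a visitor $v$ does not. Then $Q_v$ contains at least $4D-M\ge3D$ arrivals and at least $3D$ departures. Every departure is to the left of, and smaller than, every arrival. By Lemma 3(d), the two groups use disjoint sets of labels in $Q_v$. So one group omits at least $\lfloor t/2\rfloor$ labels. Taking $d=3D$ and $r=\lfloor t/2\rfloor$ shows that the epoch is deficient, a contradiction. This proves Claim 1.

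Next we use a coarse grid, in the spirit of [10]. Put
$$G=\lceil t^{1/6}\rceil,\qquad h=G^2,\qquad N=G^3 .$$
Cover the top $4D$ rows by a *horizontal grid* of $N\times N$ tiles, each $\lceil\Lambda/N\rceil$ columns wide and $\lceil4D/N\rceil$ rows high. Cover the first $4D$ columns by a *vertical grid* of $N\times N$ tiles with these two dimensions exchanged. Both grids are anchored at the top left corner of the board, and they may overhang it. A tile is *occupied* if it contains a visitor.

*Claim 2. Each grid has at most $8G^5$ occupied tiles.*

Index the tiles of one grid by $(a,b)$, with $a$ increasing rightward and $b$ upward. Call an occupied tile $(a,b)$ *deep* if $(a+k,b-k)$ is occupied for some $k\ge2h$. Each antidiagonal has at most $2h$ occupied tiles that are not deep. So there are at most $4hN=4G^5$ such tiles in all.

Split each diagonal, on which $a-b$ is constant, into at most $G$ runs of at most $h$ consecutive tiles. This gives fewer than $2NG$ runs. If there are more than $4G^5$ deep tiles, then some run contains $r=2G$ of them. Choose a visitor in each of these $r$ tiles. From left to right they form an increasing subsequence $y_1<\dots<y_r$.

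Let $y_1$ lie in tile $(a,b)$. Choose a visitor $v$ in a tile $(a+k,b-k)$ with $k\ge2h$. The tile of $y_r$ has first coordinate at most $a+h-1$. So at least $h$ whole columns of tiles separate $y_r$ from $v$, and at least $h$ whole rows of tiles separate $v$ from $y_1$. All the $y_i$ belong to $Q_v$, and by Lemma 3(d) they have $r$ distinct labels there.

In the horizontal grid, let $d$ be the number of arrivals positioned between $y_r$ and $v$. These are the last $d$ arrivals of $Q_v$. Each is to the right of, and larger than, every $y_i$.

In the vertical grid, let $d$ be the number of departures with values between $v$ and $y_1$. These are the smallest $d$ departures of $Q_v$. Each is to the left of, and smaller than, every $y_i$.

In both cases, Lemma 3(d) shows that these $d$ entries avoid the labels of $y_1,\dots,y_r$ in $Q_v$. For large $t$ we have $r\le t/2$ and
$$d\ \ge\ \frac{h\Lambda}{N}-M\ =\ \frac{\Lambda}{G}-M\ \ge\ \frac{\Lambda}{2G}.$$
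Thus $dr\ge\Lambda$, so the epoch is deficient, a contradiction. This proves Claim 2.

By the two claims, all visitors lie in the occupied tiles, and these tiles contain at most
$$A=16G^5\lceil\Lambda/N\rceil\lceil4D/N\rceil=O(\Lambda D/G)$$
cells. To specify the board, choose its dimensions, then the occupied tiles, and then $M$ cells in those tiles. Since $N^2=O(t)$, the number of boards is at most
$$(\Lambda+1)^2\,2^{2N^2}\binom AM\le e^{O(t)}\Bigl(\frac{eA}{M}\Bigr)^M .$$

Now $A/M=O(t^2L^5/G)$ and $zt\ge t^2/3$. By (6), the total weight in this case is at most
$$t^{O(t)}\bigl(O(L^5/G)\bigr)^{tL}=\exp\Bigl(-\bigl(\tfrac16-o(1)\bigr)\,tL^2\Bigr)=o(1).$$

This proves Proposition 9 and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

(a) The upper bound follows from $W_t(n)\le\mu_t^n$ and Theorem 1.

For the lower bound, put $k=\lfloor(n-1)/t\rfloor$, so that $W_t(n)\ge W_t(kt+1)$. Since $k/t\to\infty$, the right side of (2) is $(1-o(1))t^2/e$. Raising it to the power $kt/n=1-o(1/t)$ changes it by a factor $1+o(1)$.

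(b) We have
$$\lim_{n\to\infty}\binom{(t+1)n}{n}^{1/n}=t\,(1+1/t)^{t+1}.$$
The factor $(1+1/t)^{t+1}$ decreases with $t$, while $b_t$ is nondecreasing. Moreover,
$$b_8=5040^{1/8}>2.9>(9/8)^9 .$$
Hence $\mu_t\ge tb_t>t(1+1/t)^{t+1}$ for every $t\ge8$. ∎
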